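# A direct proof of scattering and blow-up below the threshold for NLS with combined nonlinearities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cheng, Miao and Zhao established a scattering/blow-up dichotomy for radial solutions of $iu_t+\Delta u=|u|^{4/d}u-|u|^{p-1}u$ in dimensions $d\le4$. We prove their theorem in full, including the energy-critical case, from the local theory and standard linear estimates. We use no profile decomposition, stability theory or minimal counterexample, and neither the mass-critical nor the energy-critical scattering theorem. The main tool for $d\ge2$ is a virial functional, averaged over dilations, that is bounded by the mass.

## 1. Introduction

Let $1\le d\le4$ and $1+\frac4d<p<\infty$, with $p\le1+\frac4{d-2}$ if $d\ge3$. Consider
$$iu_t+\Delta u=F(u):=|u|^{4/d}u-|u|^{p-1}u,\qquad u(0)=u_0\in H^1(\mathbb R^d).\tag{1.1}$$
Put $\alpha=4/d$, $\beta=p-1$ and $\gamma=d\beta/2>2$, and define
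$$M(f)=\|f\|_2^2,\qquad A(f)=\tfrac d{d+2}\|f\|_{\alpha+2}^{\alpha+2},\qquad B(f)=\tfrac{\gamma}{\beta+2}\|f\|_{\beta+2}^{\beta+2}.$$
The energy, the virial functional, the action and the threshold are
$$E=\tfrac12(\|\nabla f\|_2^2+A)-\tfrac1\gamma B,\qquad K=\|\nabla f\|_2^2+A-B,\qquad S_\omega=E+\tfrac\omega2M,$$
$$m_\omega=\inf\{S_\omega(f):f\in H^1\setminus\{0\},\ K(f)=0\}.$$
For $d\ge3$ let $2^*=\frac{2d}{d-2}$, let $W$ be the Aubin–Talenti solution of $-\Delta W=W^{2^*-1}$, and let $E^0(W)=\frac1d\|\nabla W\|_2^2$ be its energy.

**Theorem 1** ([CMZ]). *Let $u_0\in H^1$ be radial, let $\omega>0$, and suppose $S_\omega(u_0)<m_\omega$.*

*(i) If $K(u_0)\ge0$, then $u$ is global and $e^{-it\Delta}u(t)$ converges in $H^1$ as $t\to\pm\infty$.*

*(ii) If $K(u_0)<0$, $d\ge2$ and $p\le5$, then $u$ blows up in finite time.*

*If $p=1+\frac4{d-2}$, then $m_\omega=E^0(W)$ for all $\omega>0$. Taking $\omega$ small, (i) and (ii) then hold whenever $E(u_0)<E^0(W)$.*

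### Previous proofs

The proof of (i) in [CMZ], and the extensions by Cheng [Ch] and Luo [L1, L2], use concentration-compactness. This requires a profile decomposition, a long-time stability theorem, the construction of a minimal non-scattering solution, and a rigidity argument.

That method also needs two deep inputs. Large-scale profiles require scattering for the defocusing mass-critical equation. This is due to Tao–Visan–Zhang [TVZ1] and Killip–Tao–Visan [KTV] for radial data in $d\ge2$, and to Dodson [D] in general, including $d=1$. In the energy-critical case, small-scale profiles are handled by the Kenig–Merle theorem [KM]. Wang [W] recently gave a direct proof of the mass-critical input for $d=2$.

The January 2014 preprint of [CMZ] claims to avoid these inputs, but its profile decomposition (Theorem 4.2 there) fails for $n^{-d/2}\varphi(x/n)$. All translation profiles of this sequence vanish, while the $L^{2+4/d}_{t,x}$ norm of its free evolution is constant. So the mass-critical difficulty has to be dealt with.

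### What is new

The theorem is known; the proof is new. Three short arguments replace both the concentration-compactness scheme and its two inputs.

1. For $d\ge2$, differentiating $\operatorname{Im}\langle u(e^\tau\cdot),u\rangle$ and averaging in $\tau$ gives the global $L^{2+4/d}_{t,x}$ bound directly (§3).
2. At a finite blow-up time $T$ of the energy-critical problem, mass conservation forces $\|u(t)-u(T)\|_2^2=o(T-t)$. The ordinary virial identity and the dispersive estimate then exclude blow-up (§4).
3. For $d=1$, the frequency distribution $|\hat u(t)|^2d\xi$ has a limit. A high–low decomposition run backwards in time shows that mass cannot accumulate at a single frequency (§5). No symmetry is used here.

Several ideas are borrowed. Section 2 is the classical potential-well argument with the virial estimate of Ogawa–Tsutsumi [OT]. Bounded functions of the dilation generator appear as monotone quantities for linear flows in Soffer [So]. The treatment of the distant past in §4 is in the spirit of Tao [T] and Dodson–Murphy [DM]. Section 5 uses the interaction identities of [PV, CGT] and Bourgain's high–low method [B]. Lemma 6 is an elementary form of Dodson's long-time Strichartz estimate; related arguments appear in [W, SZ].

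### Standard facts used

Besides the Sobolev, Hardy and Hardy–Littlewood–Sobolev inequalities, we use the following.

* **Local theory** [Ca, TVZ2]. Equation (1.1) has a unique maximal solution in $C_tH^1$, on an open interval. It conserves $M$, $E$ and radial symmetry. Locally in time, $u$ and $\nabla u$ lie in all Strichartz spaces.
* **Linear estimates** [KT]. We have $\|e^{it\Delta}\|_{L^1\to L^\infty}\lesssim|t|^{-d/2}$ and
$$\|w\|_{L^qL^r}\lesssim\|w(t_0)\|_2+\|(i\partial_t+\Delta)w\|_{L^{\tilde q'}L^{\tilde r'}}$$
for admissible pairs, that is, $\frac2q+\frac dr=\frac d2$, $q\ge2$, $(q,r,d)\ne(2,\infty,2)$.
* **Christ–Kiselev lemma** [CK]. An integral operator in time that is bounded from $L^a_tX$ to $L^b_tY$, with $a<b$, remains bounded when its kernel is restricted to $s<t$.
* **Sharp and refined Sobolev inequalities** for $d\ge3$ [Ta, BCD]. The function $W$ maximizes $\|f\|_{2^*}/\|\nabla f\|_2$. With $P_N$ the dyadic Littlewood–Paley projections,
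$$\|f\|_{2^*}\lesssim\|\nabla f\|_2^{1-2/d}\Big(\sup_NN^{-\frac{d-2}2}\|P_Nf\|_\infty\Big)^{2/d}.\tag{1.2}$$
* **Radial bounds**, obtained by integrating along rays. For radial $f$ and $d\geq 2$,
$$|x|^{d-1}|f|^2\lesssim\|f\|_2\|\nabla f\|_2,\qquad |f|^2\lesssim\begin{cases}|x|^{2-d}\|\nabla f\|_2^2,&d\ge3,\\(1+|\log|x||)\|f\|_{H^1}^2,&d=2.\end{cases}\tag{1.3}$$

By time reversal we consider only $t\ge0$, and $[0,T)$ denotes the forward lifespan. Constants may depend on $d,p,\omega,u_0$, but never on a time interval. We write $\langle f,g\rangle=\int f\bar g$ and
$$V(z)=|z|^\alpha-|z|^\beta,\qquad U(z)=|z|^\alpha+|z|^\beta,\qquad\Pi(z)=\tfrac\alpha{\alpha+2}|z|^{\alpha+2}-\tfrac\beta{\beta+2}|z|^{\beta+2}.$$
Thus $F(z)=V(z)z$ and $\frac d2\int\Pi(f)=A(f)-B(f)$.

## 2. Coercivity and blow-up

Put $\sigma=S_\omega(u_0)$ and $H=S_\omega-\frac12K=\frac\omega2M+(\frac12-\frac1\gamma)B$. Note that
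$$\gamma E-K=(\tfrac\gamma2-1)(\|\nabla f\|_2^2+A).\tag{2.1}$$
For $f\ne0$ define $\lambda>0$ by $\lambda^{\gamma-2}=(\|\nabla f\|_2^2+A(f))/B(f)$. Then $K(\lambda^{d/2}f(\lambda\cdot))=0$, so
$$m_\omega\le\max(1,\lambda^\gamma)H(f).\tag{2.2}$$
If $K(f)<0$, then $\lambda<1$ and so $H(f)\ge m_\omega$. Hence the continuous function $K(u(t))$ omits the interval $(-2(m_\omega-\sigma),0)$. There are two cases.

* In case (i), $K(u(t))\ge0$ for all $t$. Thus $H(u(t))\le\sigma$, and $\|u(t)\|_{H^1}\lesssim1$ by (2.1).
* In case (ii), $K(u(t))\le-2(m_\omega-\sigma)$ for all $t$. With (2.1), this gives $K(u(t))\le-c(1+\|\nabla u(t)\|_2^2)$ for some $c>0$.

**Lemma 2.** *In case (i) there are $\delta,C>0$ such that, for all $f\in H^1$ with $H(f)\le\sigma$ and all $g\in L^{\beta+2}$,*
$$(1+\delta)B(g)\le(1-\delta)\big(\|\nabla f\|_2^2+A(f)\big)+C\int|g|^\beta|g-f|^2.$$

*Proof.* By (2.2), $B(f)\le\theta(\|\nabla f\|_2^2+A(f))$ with $\theta=(\sigma/m_\omega)^{1-2/\gamma}<1$. Distinguishing whether or not $|g-f|\le\eta|g|$, we have
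$$|g|^{\beta+2}\le(1-\eta)^{-\beta-2}|f|^{\beta+2}+\eta^{-2}|g|^\beta|g-f|^2.$$
Integrate, and take $\eta$ and $\delta$ small. ∎

**The critical threshold.** Let $p=1+\frac4{d-2}$. Then $B(f)=\|f\|_{2^*}^{2^*}$, $H=\frac\omega2M+\frac1dB$ and $B(W)=\|\nabla W\|_2^2$.

If $f\neq0$ and $K(f)=0$, then $\|\nabla f\|_2^2\le B(f)$, and the sharp Sobolev inequality gives $B(f)\ge B(W)$. So $m_\omega\ge E^0(W)$.

Conversely, approximating $(1+\eta)W$ in $\dot H^1$ gives $f\in H^1$ with $\|\nabla f\|_2^2<B(f)$ and $B(f)$ arbitrarily close to $B(W)$. The rescaling $\lambda^{(d-2)/2}f(\lambda\cdot)$ preserves these two quantities and sends $M$ and $A$ to zero as $\lambda\to\infty$. So eventually $K<0$, and $m_\omega\le H\to B(f)/d$. Thus $m_\omega=E^0(W)$.

**The localized virial identity.** Let $d\ge2$. Given $\varepsilon>0$, choose a smooth $a_1\ge0$ with $a_1(r)=r^2/2$ for $r\le2$, with $-\varepsilon\le a_1''\le1$, and with $a_1$ constant for $r\ge L=L(\varepsilon)$. Put $a=R^2a_1(|x|/R)$ and $\mathcal M=\operatorname{Im}\int\bar u\,\nabla a\cdot\nabla u$. For radial solutions,
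$$\frac d{dt}\int a|u|^2=2\mathcal M,\qquad\mathcal M'=\int2a_1''(|x|/R)|\nabla u|^2-\tfrac12\Delta^2a\,|u|^2+\Delta a\,\Pi(u).\tag{2.3}$$

**Proof of (ii).** Take $\varepsilon=1$. Then
$$\mathcal M'\le2K(u)+CR^{-2}+C\sup_{|x|\ge R}U(u).$$
By (1.3), $|u|^2\lesssim R^{-1}\|\nabla u\|_2$ for $|x|\ge R\ge1$. Since $\alpha<\beta\le4$, the last two terms sum to at most $c(1+\|\nabla u\|_2^2)$ when $R$ is large. So $\mathcal M'\le-c$. As $\int a|u|^2\ge0$, this forces $T<\infty$. ∎

From now on we are in case (i).

## 3. The spacetime bound for $d\ge2$

By (1.3),
$$|x|^2U(u)\lesssim1\quad\text{for }|x|\le1,\qquad U(u)\lesssim|u|^\alpha\quad\text{for }|x|\ge1.\tag{3.1}$$

**Proposition 3.** *For $d\ge2$ we have $\int_0^T\!\int(|u|^{\alpha+2}+|u|^{\beta+2})\,dx\,dt<\infty$.*

*Proof.* Fix a compact interval $J\subset[0,T)$ and put $Z=\int_J\int U(u)|u|^2$. We bound $Z$ independently of $J$. Write $A=A(u)$ and $B=B(u)$.

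**Step 1: a finite-difference virial identity.** Let $T_\tau f=e^{d\tau/2}f(e^\tau\cdot)$ be the unitary dilation group. For $0<\tau\le1$ put
$$u^\tau=e^{-\tau}T_\tau u,\qquad\mathcal E_\tau=\int\big(U(u)+U(u^\tau)\big)|u^\tau-u|^2\,dx.$$
Since $\nabla T_\tau=e^\tau T_\tau\nabla$, the equation gives
$$\frac d{dt}\operatorname{Im}\langle T_\tau u,u\rangle=2\sinh\tau\,\operatorname{Re}\langle T_\tau\nabla u,\nabla u\rangle+e^{d\tau/2}\int\big(V(z)-V(z')\big)\operatorname{Re}(z'\bar z)\,dx,$$
where $z=u(x)$ and $z'=u(e^\tau x)$.

We have $\Pi(z)-\Pi(z')=\int_{|z'|}^{|z|}s^2\,dV(s)$. On the range of integration, $|s^2-\operatorname{Re}z'\bar z|\lesssim(|z|+|z'|)|z-z'|$. Hence
$$\big(V(z)-V(z')\big)\operatorname{Re}(z'\bar z)=\Pi(z)-\Pi(z')+O\big((U(z)+U(z'))|z-z'|^2\big).$$
Moreover $\int(\Pi(z)-\Pi(z'))\,dx=(1-e^{-d\tau})\frac2d(A-B)$, and $z'=(1+O(\tau))u^\tau$. Therefore
$$\frac d{dt}\frac{\operatorname{Im}\langle T_\tau u,u\rangle}{2\sinh\tau}=\operatorname{Re}\langle T_\tau\nabla u,\nabla u\rangle+A-B+O\big(\tau(A+B)+\tau^{-1}\mathcal E_\tau\big).\tag{3.2}$$

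**Step 2: averaging in $\tau$.** Let $0<h\le1$. On $(0,h)$ define a probability measure $\nu$ and a probability density $\kappa$ by
$$d\nu(s)=\tfrac32h^{-3/2}s^{1/2}ds,\qquad\kappa(\tau)=\int_\tau^h\frac{2(s-\tau)}{s^2}\,d\nu(s)=\frac6h\Big(1-\sqrt{\tau/h}\Big)^2.$$
Put $v_s=\frac1s\int_0^su^\tau d\tau$. Since $\nabla u^\tau=T_\tau\nabla u$, expanding the square gives
$$\mathcal D:=\int_0^h\|\nabla v_s\|_2^2\,d\nu(s)=\int_0^h\kappa(\tau)\operatorname{Re}\langle T_\tau\nabla u,\nabla u\rangle\,d\tau.$$

By the spectral theorem, $\operatorname{Im}\langle T_\tau u,u\rangle=\int\sin(k\tau)\,d\mu(k)$ for a positive measure $\mu$ of mass $M(u)$. The function $\tau\kappa(\tau)/\sinh\tau$ is decreasing and at most $6/h$. The integrals $\int_a^b\tau^{-1}\sin(k\tau)\,d\tau$ are uniformly bounded. So the second mean value theorem gives
$$\Big|\int_\eta^h\kappa(\tau)\frac{\operatorname{Im}\langle T_\tau u,u\rangle}{2\sinh\tau}\,d\tau\Big|\lesssim\frac{M(u)}h\qquad(0<\eta<h).$$
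Integrate (3.2) against $\kappa(\tau)\,dt\,d\tau$ over $J\times(\eta,h)$ and let $\eta\to0$. With $\mathcal R=\frac1h\int_0^h\mathcal E_\tau\frac{d\tau}\tau$, we obtain
$$\int_J(\mathcal D+A-B)\,dt\lesssim\frac1h+hZ+\int_J\mathcal R\,dt.\tag{3.3}$$

**Step 3: coercivity.** For $r\in\{2,\alpha+2,\beta+2\}$ we have $\|u^\tau\|_r\le\|u\|_r$, and hence $\|v_s\|_r\le\|u\|_r$. So $H(v_s)\le\sigma$ and $A(v_s)\le A$. Also $\int|u|^\beta|u-v_s|^2\le\frac1s\int_0^s\mathcal E_\tau\,d\tau$ by Jensen's inequality.

Apply Lemma 2 with $f=v_s$ and $g=u$, and integrate against $\nu$. Since $\int s^{-1}d\nu=3/h$, this gives
$$\mathcal D+A-B\ge\delta(\mathcal D+A+B)-C\mathcal R.$$
By (3.3) there is therefore an $h_0>0$ such that
$$Z+\int_J\mathcal D\,dt\lesssim\frac1h+\int_J\mathcal R\,dt\qquad(0<h\le h_0).\tag{3.4}$$

**Step 4: the error term.** We have $u^s-u=s\,(x\cdot\nabla+\frac{d-2}2)v_s$. Using Hardy's inequality when $d\ge3$, we get
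$$\big\||x|^{-1}(u^s-u)\big\|_2\le2s\|\nabla v_s\|_2.$$
Put $\Theta=|x|^2U(u)$. At each $x$, let $w$ be whichever of $u(x)$ and $u^\tau(x)$ has the larger modulus.

Where $|x|^2U(w)\le\Lambda$, the integrand of $\mathcal E_\tau$ is at most $2\Lambda|x|^{-2}|u^\tau-u|^2$. Elsewhere we bound it by $8U(w)|w|^2$, and change variables if $w=u^\tau$. Thus, for every $\Lambda>0$,
$$\mathcal E_\tau\le8\Lambda\tau^2\|\nabla v_\tau\|_2^2+C\int_{C\Theta>\Lambda}U(u)|u|^2\,dx.$$
Choose $\Lambda=\varepsilon(h\tau)^{-1/2}$ and integrate in $\tau$:
$$\mathcal R\le6\varepsilon\mathcal D+\frac Ch\int U(u)|u|^2\log_+\frac{Ch\Theta}\varepsilon\,dx.$$
For a small fixed $\varepsilon$, the first term is absorbed in (3.4). Hence
$$Z\lesssim\frac1h+\frac1h\int_J\!\int U(u)|u|^2\log_+(Ch\Theta).$$
Integrate this against $dh/h$ over $[e^{-n}h_0,h_0]$. Since $\int_0^\infty h^{-2}\log_+(bh)\,dh=b$,
$$nZ\lesssim e^n+\int_J\!\int\Theta\,U(u)|u|^2,\tag{3.5}$$
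with a constant independent of $n$.

**Step 5: closing the estimate.** By (3.1) and the inequality $y\le1+y^{d-1}$ with $y=|x|^2|u|^\alpha$,
$$\Theta\,U(u)|u|^2\lesssim U(u)|u|^2+|x|^{2(d-1)}|u|^6.$$
We claim that
$$\int_J\big\||x|^{\frac{d-1}2}u\big\|_\infty^4\,dt\lesssim1+Z.\tag{3.6}$$
Given this, mass conservation and (3.5) yield $nZ\le C(e^n+Z)$. Taking $n=2C$ proves the proposition.

To prove (3.6), we recall the weighted Strichartz estimate of [KTV, KVZ]. The Fourier transform of the measure on the unit sphere is $O(|\xi|^{-(d-1)/2})$. So for radial $g$, the explicit kernel of $e^{it\Delta}$ gives
$$\big\||x|^{\frac{d-1}2}e^{it\Delta}|x|^{\frac{d-1}2}g\big\|_\infty\lesssim|t|^{-1/2}\|g\|_1.$$
By $TT^*$ and Hardy–Littlewood–Sobolev, $\||x|^{(d-1)/2}e^{it\Delta}g\|_{L^4L^\infty}\lesssim\|g\|_2$. By Strichartz and Christ–Kiselev, the corresponding inhomogeneous estimate holds for radial forcing in any dual Strichartz space.

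Split $J$ into at most $1+Z$ intervals on each of which $\iint U(u)|u|^2\le1$. For $r\in\{\alpha+2,\beta+2\}$, the admissible pair $(q,r)$ has $q\le r$. Since $\|u\|_r\lesssim1$,
$$\big\||u|^{r-1}\big\|_{r'}^{q'}=\|u\|_r^{(r-1)q'}\lesssim\|u\|_r^r.$$
So on each interval both terms of $F(u)$ are $O(1)$ in a dual Strichartz space, and the interval contributes $O(1)$ to (3.6). ∎

## 4. Scattering for $d\ge2$

Put $q_0=(d+2)\alpha/2=\alpha+2$ and $q_1=(d+2)\beta/2$. The energy-critical case needs one more lemma.

**Lemma 4.** *If $d\in\{3,4\}$ and $p=1+\frac4{d-2}$, there are $t_n\uparrow T$ with*
$$\|e^{i(t-t_n)\Delta}u(t_n)\|_{L^{q_1}([t_n,T)\times\mathbb R^d)}\to0.$$

*Proof.* **Step 1: $u(t_n)\to u^*$ in $L^{2^*}$ for some $t_n\uparrow T$ and $u^*\in H^1$.** If $T=\infty$, Proposition 3 gives this with $u^*=0$.

Let $T<\infty$. Since $u$ is bounded in $H^1$ and $u_t$ in $H^{-1}$, $u(t)$ has a limit $u^*$ as $t\uparrow T$, strongly in $L^2$ and weakly in $H^1$. Then $F(u)\to F(u^*)$ in distributions, so $u_t\rightharpoonup i(\Delta u^*-F(u^*))$ in $H^{-1}$. By mass conservation,
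$$\frac d{dt}\|u-u^*\|_2^2=-2\operatorname{Re}\langle u_t,u^*\rangle\longrightarrow-2\operatorname{Re}\langle i(\Delta u^*-F(u^*)),u^*\rangle=0.$$
Hence $\|u(t)-u^*\|_2^2=o(T-t)$.

By Hölder's inequality, $\int_{|x|\le LR}|u^*|^2=o(R^2)$ as $R\to0$, for each fixed $L$. So, uniformly for $t\in J_R=[T-R^2,T)$,
$$\|u-u^*\|_2^2+\int_{|x|\le LR}|u|^2=o(R^2).\tag{4.1}$$

Now use (2.3) on $J_R$, with $\varepsilon$ fixed and $R\to0$. By (4.1), $\mathcal M=o(R^2)$. Let $0\le\chi_R\le1$ be a smooth cutoff at scale $R$, equal to $1$ for $|x|\le R$ and to $0$ for $|x|\ge2R$. Then
$$\|\nabla(\chi_Ru)\|_2^2=\int\chi_R^2|\nabla u|^2-\chi_R\Delta\chi_R|u|^2.$$
Also $U(u)\lesssim R^{-2}$ for $R\le|x|\le LR$, by (3.1). Therefore
$$\mathcal M'\ge2K(\chi_Ru)-C\varepsilon-\frac{C_\varepsilon}{R^2}\int_{|x|\le LR}|u|^2\ge2\delta\int_{|x|\le R}|u|^{2^*}-C\varepsilon-o(1).$$
The second inequality uses Lemma 2 with $f=g=\chi_Ru$.

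Integrate over $J_R$. As $\varepsilon$ is arbitrary, the mean of $\int_{|x|\le R}|u|^{2^*}$ over $J_R$ tends to $0$. Clearly $\int_{|x|\le R}|u^*|^{2^*}\to0$ as well. Finally, (1.3) and (4.1) give
$$\int_{|x|>R}|u-u^*|^{2^*}\lesssim R^{-2}\|u-u^*\|_2^2=o(1)\quad\text{on }J_R.$$
This proves Step 1.

**Step 2: the Duhamel term does not refocus.** By Hölder's inequality,
$$\|F(u(\cdot+z))-F(u)\|_1\lesssim\|U(u)\|_{d/2}\,\|u(\cdot+z)-u\|_{d/(d-2)}\lesssim|z|^{\frac{d-2}2}.$$
For $d=3$ we have interpolated $L^3$ between $L^2$ and $L^6$. The kernel of $P_N$ has mean zero, so $\|P_NF(u)\|_1\lesssim N^{-(d-2)/2}$.

Put $y(t)=u(t)-e^{it\Delta}u_0$. Duhamel's formula and the dispersive estimate give, for all $s>0$ and $t<T$,
$$N^{-\frac{d-2}2}\|P_Ne^{is\Delta}y(t)\|_\infty\lesssim N^{2-d}\int_s^\infty\tau^{-d/2}d\tau\lesssim(N^2s)^{-\frac{d-2}2}.\tag{4.2}$$

**Step 3: conclusion.** Put $y^*=0$ if $T=\infty$. If $T<\infty$, put $y^*=u^*-e^{iT\Delta}u_0$, the $L^2$ limit of $y(t)$. In both cases $f_n=y(t_n)-y^*$ is bounded in $H^1$, tends to $0$ in $L^{2^*}$, and obeys (4.2).

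For $N^2s\le\Lambda$, the kernel of $P_Ne^{is\Delta}$ has $L^{(2^*)'}$ norm at most $C_\Lambda N^{(d-2)/2}$. Using (4.2) for $N^2s>\Lambda$, we find that for every $\Lambda$,
$$\sup_{N,\ s>0}N^{-\frac{d-2}2}\|P_Ne^{is\Delta}f_n\|_\infty\le C_\Lambda\|f_n\|_{2^*}+C\Lambda^{-\frac{d-2}2}.$$
So the left side tends to $0$, and (1.2) gives $\sup_{s>0}\|e^{is\Delta}f_n\|_{2^*}\to0$.

By Strichartz and Sobolev, $e^{is\Delta}f_n$ is bounded in $L^8L^{12}$ if $d=3$, and in $L^4L^8$ if $d=4$. By interpolation it tends to $0$ in $L^{q_1}((0,\infty)\times\mathbb R^d)$.

It remains to treat $u(t_n)-f_n=e^{it_n\Delta}u_0+y^*$. If $T=\infty$, its contribution is a tail of the finite $L^{q_1}$ norm of $e^{it\Delta}u_0$. If $T<\infty$, it converges in $H^1$ while the interval $[t_n,T)$ shrinks. In both cases its contribution tends to $0$. ∎

**Proof of (i) for $d\ge2$.** Let $q_2=\frac{2(d+2)}{d-2}$ if $d\ge3$, and $q_2=2q_1$ if $d=2$. On $[t_0,t_1]\times\mathbb R^d$ put
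$$Y=\|u\|_{L^{q_0}W^{1,q_0}}+\|u\|_{L^{q_2}_{t,x}},\qquad\mathcal N=\|F(u)\|_{L^{q_0'}W^{1,q_0'}}.$$
The Strichartz, Sobolev and Hölder inequalities give
$$Y\lesssim1+\mathcal N,\qquad\mathcal N\lesssim\big(\|u\|_{L^{q_0}_{t,x}}^\alpha+\|u\|_{L^{q_1}_{t,x}}^\beta\big)Y.$$
By Proposition 3, $\|u\|_{L^{q_0}_{t,x}}=o(1)$ as $t_0\uparrow T$, uniformly in $t_1$. Fix a small $\eta>0$ and take $t_0$ near $T$. As long as $\|u\|_{L^{q_1}_{t,x}}\le\eta$, we have $Y\lesssim1$. We improve this hypothesis to $\eta/2$.

* If $p$ is energy-subcritical, then $q_0<q_1<q_2$, and interpolation gives $\|u\|_{L^{q_1}_{t,x}}=o(1)$.
* If $p$ is energy-critical, take $t_0=t_n$ from Lemma 4. Then $\|u\|_{L^{q_1}_{t,x}}\le o(1)+C\mathcal N\le o(1)+C\eta^\beta$, and $\beta\ge2$.

By continuity in $t_1$, $\mathcal N$ is finite on $[t_0,T)$. So $e^{-it\Delta}u(t)$ converges in $H^1$ as $t\uparrow T$. Local existence rules out $T<\infty$, and $u$ scatters. ∎

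## 5. Scattering for $d=1$

Here $F$ is Lipschitz on bounded subsets of $H^1$, so the $H^1$ bound makes $u$ global. Since $\|F(u)\|_{H^1}\lesssim\|u\|_\infty^4$, it suffices to prove
$$u\in L^4([0,\infty);L^\infty).\tag{5.1}$$

Write $\mathcal L=i\partial_t+\partial_x^2$ and $D=-i\partial_x$. For a function $w$ on a time interval, put
$$\rho=|w|^2,\qquad j=\operatorname{Im}(\bar ww_x),\qquad X(w)=\iint\rho_x^2\,dx\,dt.$$
Integrating $(\rho^{3/2})_x$ gives
$$\|w\|_\infty^3\lesssim\|w\|_2\|\rho_x\|_2.\tag{5.2}$$

### 5.1. The interaction Morawetz estimate

If $\mathcal Lw=F(w)+e$, then
$$\rho_t=-2j_x+2\operatorname{Im}(\bar we),\qquad j_t=-\big(2|w_x|^2-\tfrac12\rho_{xx}+\Pi(w)\big)_x+\operatorname{Re}(\bar ew_x-\bar we_x).$$
Let $b$ be odd and bounded, let $\psi=b'$, and put $\mathcal I=\int(b*\rho)j$. For $e=0$,
$$\mathcal I'=\iint\psi(x-y)\Big[\big(2|w_x|^2+\Pi(w)\big)(x)\,\rho(y)-2j(x)j(y)+\tfrac12\rho_x(x)\rho_x(y)\Big]dx\,dy.\tag{5.3}$$
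For $b=\frac12\operatorname{sgn}$ and general $e$, the identity $\rho|w_x|^2=j^2+\frac14\rho_x^2$ gives
$$\mathcal I'=\int\big(\rho_x^2+\rho\,\Pi(w)\big)+O\big(\|w\|_2^2\|w_x\|_2\|e\|_2+\|w\|_2^3\|e_x\|_2\big).\tag{5.4}$$
For $H^1$ solutions, both identities are justified by mollifying $b$. In each case $|\mathcal I|\lesssim\|w\|_2^3\|w_x\|_2$.

**Lemma 5.** *$X(u)<\infty$ on $[0,\infty)$.*

*Proof.* Take $\psi=e^{-|x|/R}$ in (5.3), and put $q=|u|$ and $\zeta=\psi*\rho$. The last term of (5.3) is nonnegative because $\hat\psi\ge0$. With the convention $j^2/\rho=0$ where $\rho=0$, we have
$$|u_x|^2=q_x^2+\frac{j^2}\rho,\qquad2j(x)j(y)\le\frac{j^2}\rho(x)\,\rho(y)+\frac{j^2}\rho(y)\,\rho(x).$$
Hence $\mathcal I'\ge\int\zeta\,(2q_x^2+\Pi(q))$.

For small $\varepsilon$, $\Pi(q)\ge0$ where $q\le\varepsilon$. Let $O$ be a component of $\{x:q>\varepsilon\}$, and apply Lemma 2 with $f=(q-\varepsilon)1_O$ and $g=q1_O$. On $O$ we have $\varepsilon^2q^\beta\lesssim\varepsilon^{\min(2,\beta-4)}q^6$. So for a small fixed $\varepsilon$,
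$$(1+\delta)B(g)\le(1-\tfrac\delta2)\Big(\int_Oq_x^2+A(g)\Big).$$
Since $|O|\le M(u)/\varepsilon^2$ and $|\zeta_x|\le\zeta/R$, a large fixed $R$ gives $\sup_O\zeta\le(1+\delta)\inf_O\zeta$. Also $\zeta\gtrsim1$ on $O$, because $\rho$ is uniformly Hölder continuous in $x$. Therefore
$$\int_O\zeta\,(2q_x^2+\Pi(q))\ge\delta A(g)\inf_O\zeta\gtrsim\int_Oq^6.$$
Summing over components and integrating in time gives $\iint_{q>\varepsilon}q^6<\infty$. Since $-\rho\,\Pi(u)\lesssim q^61_{q>\varepsilon}$, the lemma follows from (5.4). ∎

From here on we use only that $u$ solves (1.1), is bounded in $H^1$, and has $X(u)<\infty$. These properties are Galilean invariant.

### 5.2. Three elementary estimates

**Subdivision.** If $\|w\|_{L^\infty L^2}\le\eta$, then
$$\|w\|_{L^4L^\infty}^4\lesssim\eta^4+\eta^3\|\mathcal Lw\|_{L^1L^2}.\tag{5.5}$$
To see this, split time into at most $1+\eta^{-1}\|\mathcal Lw\|_{L^1L^2}$ intervals on which $\|\mathcal Lw\|_{L^1L^2}\le\eta$, and apply Strichartz on each.

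**Separated frequencies.** Put
$$[w]=\|w\|_{L^\infty L^2}+\inf_{\mathsf V}\|\mathcal Lw-\mathsf Vw\|_{L^1L^2},$$
where $\mathsf V(t,x)$ ranges over bounded real functions. Suppose the Fourier supports of $w_1,w_2\in C_tH^1$ lie in two fixed intervals, possibly unbounded, at distance $N$. Then
$$\|w_1w_2\|_{L^2_{t,x}}\lesssim N^{-1/2}[w_1][w_2].\tag{5.6}$$
Indeed, suppose $w_2$ has the higher frequencies. A real potential does not affect the local mass identity. So, up to source terms whose time integral is $O([w_1]^2[w_2]^2)$,
$$\frac d{dt}\iint_{y<x}\rho_1(y)\rho_2(x)=2\int(\rho_1j_2-\rho_2j_1)=2\langle D(\bar w_1w_2),\bar w_1w_2\rangle\ge2N\|w_1w_2\|_2^2.$$
Integration in time proves (5.6). We apply it piece by piece when a Fourier support consists of several intervals, and combine it with
$$\big\||w_1|^4w_2\big\|_{L^1L^2}\le\|w_1\|_{L^6L^\infty}^3\|w_1w_2\|_{L^2_{t,x}}.\tag{5.7}$$

**Commutators.** Consider $w\in C_tH^1$ such that
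$$\mathcal Lw=F(w)+e,\qquad\|w(t)\|_2+\|w(t)\|_\infty\le C_0,\tag{5.8}$$
$$\|e\|_{L^1L^2}+X(w)/N\le C_1.\tag{5.9}$$
If $\phi'\in C_c^\infty$, the kernel $k$ of $\phi(D/N)$ satisfies $\|yk(y)\|_1\lesssim N^{-1}\|\widehat{\phi'}\|_1$. Also
$$\|V(w(\cdot-y))-V(w)\|_2\lesssim|y|\,\|w\|_\infty^2\|\rho_x\|_2.$$
With (5.2), these give the following bounds, whose constants depend only on $C_0$ and $C_1$:
$$\big\|[\phi(D/N),V(w)]w\big\|_{L^1L^2}\lesssim\|\widehat{\phi'}\|_1,\qquad[\phi(D/N)w]\lesssim\|\phi\|_\infty+\|\widehat{\phi'}\|_1.\tag{5.10}$$

### 5.3. Frequency bands of small mass disperse

A *cutoff* is a smooth even function $\mathbb R\to[0,1]$ that is constant near infinity. Fix a cutoff $\chi$ equal to $1$ on $[-1,1]$ and supported in $[-2,2]$.

**Lemma 6.** *For each $C_0$ there is $\varepsilon_0>0$ with the following property. Let $w$ satisfy (5.8) and (5.9). Let $\Omega=\{a<|\xi|<b\}$ with $0<a<b\le\infty$, and suppose $\|1_\Omega(D/N)w\|_{L^\infty L^2}\le\varepsilon_0$. Then for every cutoff $\phi$ supported in $\Omega$,*
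$$\|\phi(D/N)w\|_{L^4L^\infty}\le C(C_0,C_1,\phi,\Omega).$$

*Proof.* We may assume that the time interval $J$ is compact. Choose cutoffs $\phi_0=\phi,\phi_1,\phi_2,\dots$ such that:

* $\phi_k$ is supported in a band $\{a_k\le|\xi|\le b_k\}\subset\Omega$, with $b_k=\infty$ if $b=\infty$;
* $\phi_{k+1}=1$ within distance $c2^{-k}$ of that band;
* $|\phi_k'|\lesssim2^k$ and $|\phi_k''|\lesssim4^k$.

Put $w_k=\phi_k(D/N)w$ and $s_k=\|w_k\|_{L^4L^\infty}^4$.

Since $\|\hat g\|_1\lesssim\|g\|_{H^1}$, the operator $\phi_k(D/N)$ has norm $O(2^k)$ on $L^\infty$. For the same reason, the right sides of (5.10) are $O(4^k)$ for the two pieces of $\phi_k$ and the at most three pieces of $1-\phi_{k+1}$. So (5.2), (5.6) and (5.7) give
$$\big\||w-w_{k+1}|^4w_k\big\|_{L^1L^2}\lesssim2^{3k}N^{1/2}\cdot(2^{-k}N)^{-1/2}4^{2k}\le2^{8k}.$$
Now
$$\mathcal Lw_k=V(w)w_k+[\phi_k(D/N),V(w)]w+\phi_k(D/N)e,$$
and $|V(w)|\le C(C_0)(|w_{k+1}|^4+|w-w_{k+1}|^4)$. Applying (5.5) with $\eta=\varepsilon_0$ yields
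$$s_k\le C(C_0)\,\varepsilon_0^4\,s_{k+1}+C'2^{8k},\qquad C'=C'(C_0,C_1,\phi,\Omega).$$
Choose $\varepsilon_0$ so that $C(C_0)\varepsilon_0^4\le2^{-9}$. Since $s_k\lesssim2^{4k}|J|$, iteration gives $s_0\le2C'$. ∎

### 5.4. Low-frequency solutions stay at low frequency

**Proposition 7.** *For each $C_0$ there are $\varepsilon_1,C>0$ with the following property. Let $v\in C([t_0,t_1];H^1)$ satisfy (5.8). Let $0<\varepsilon\le\varepsilon_1$ and $0<N\le1$, and suppose*
$$\|e\|_{L^1L^2}\le\varepsilon,\qquad\|1_{|D|>\varepsilon N}\,v(t_1)\|_2\le\varepsilon.$$
*Then $\|1_{|D|>N}\,v(t)\|_2\le C\varepsilon$ for all $t\in[t_0,t_1]$.*

*Proof.* Constants here depend only on $C_0$ and $p$. Let $P=1_{|D|\le N}$. Solve backwards from $t_1$ the equation
$$\mathcal L\ell=F(\ell)+PG,\qquad G:=F(v)-F(\ell)+e,\qquad\ell(t_1)=Pv(t_1).$$
By Picard iteration in $H^1$, $\ell$ exists as long as its $H^1$ norm stays bounded. The remainder $h=v-\ell$ solves $\mathcal Lh=(1-P)G$ and has frequencies $|\xi|\ge N$. At time $t_1$ we have $\|\ell_x\|_2\lesssim\varepsilon N$ and $\|h\|_2\le\varepsilon$.

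Assume that on $[t,t_1]$,
$$\|G\|_{L^1L^2}\le2\varepsilon,\qquad\|\ell_x\|_{L^\infty L^2}\le\varepsilon^{1/2}N.\tag{5.11}$$
We show that both bounds improve strictly.

**The low part.** The mass identity gives $\|\ell\|_2\le C_0+2\varepsilon$. So $\|\ell\|_\infty^2\lesssim\|\ell_x\|_2$ is small. Hence $\Pi(\ell)\ge0$, $E(\ell)\sim\|\ell_x\|_2^2$ and $\|F(\ell)\|_2\lesssim\|\ell_x\|_2^2$. The energy identity gives
$$\Big|\frac d{dt}E(\ell)\Big|\le\|\ell_x\|_2\|\partial_xPG\|_2+\|F(\ell)\|_2\|G\|_2\lesssim N\|G\|_2\|\ell_x\|_2.$$
Integrating this, and then using (5.4), we obtain
$$\|\ell_x\|_{L^\infty L^2}+X(\ell)\lesssim\varepsilon N.\tag{5.12}$$
This improves the second bound in (5.11). It also shows that $\ell$ satisfies (5.8) and (5.9) with constants $C_0+1$ and $1$.

Write $\ell=\ell_1+\ell_2$ with $\ell_1=\chi(4D/N)\ell$. By (5.2) and (5.10),
$$\|\ell_1\|_{L^6L^\infty}^3\lesssim(\varepsilon N)^{1/2},\qquad[\ell_1]\lesssim1.$$
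By (5.12), $\|1_{|D|>N/8}\,\ell\|_{L^\infty L^2}\lesssim\varepsilon$. So Lemma 6 applies, and
$$\|\ell_2\|_{L^\infty L^2}\lesssim\varepsilon,\qquad\|\ell_2\|_{L^4L^\infty}\lesssim1.$$

**The high part.** By Strichartz, $\|h\|_{L^\infty L^2}+\|h\|_{L^4L^\infty}\lesssim\varepsilon$. The positive and negative frequency parts of $h$ satisfy $[h_\pm]\lesssim\varepsilon$. Since $\ell_1$ has frequencies $|\xi|\le N/2$, (5.6) gives $\|\ell_1h\|_{L^2_{t,x}}\lesssim\varepsilon N^{-1/2}$.

**The interaction.** We have $|G-e|\lesssim(|\ell_1|^4+|\ell_2|^4+|h|^4)|h|$. Hence
$$\begin{aligned}\|G-e\|_{L^1L^2}&\lesssim\|\ell_1\|_{L^6L^\infty}^3\|\ell_1h\|_{L^2_{t,x}}+\|\ell_2\|_{L^\infty L^2}\|\ell_2\|_{L^4L^\infty}^3\|h\|_{L^4L^\infty}+\|h\|_{L^4L^\infty}^4\|h\|_{L^\infty L^2}\\&\lesssim\varepsilon^{3/2}+\varepsilon^2+\varepsilon^5.\end{aligned}$$
This improves the first bound in (5.11).

By continuity, $\ell$ exists and these bounds hold on all of $[t_0,t_1]$. Finally, $\|(1-P)v\|_2\le\|h\|_2+N^{-1}\|\ell_x\|_2\lesssim\varepsilon$. ∎

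### 5.5. Proof of (5.1)

By Lemma 5, $u$ satisfies (5.8) and (5.9) on $[0,\infty)$ with $N=1$ and $e=0$. Write $u_{\le r}=\chi(D/r)u$. The $H^1$ bound and Lemma 6 give $u-u_{\le r}\in L^4L^\infty$ for large $r$.

By a partition of unity, it remains to find, for each $\xi_0\in\mathbb R$, a function $\phi\in C_c^\infty$ equal to $1$ near $\xi_0$ with $\phi(D)u\in L^4L^\infty$. After a Galilean transformation we may take $\xi_0=0$. Choose $C_0$ so that the bound in (5.8) holds for $u$ and for all $u_{\le r}$. Fix $\varepsilon\le\min(\varepsilon_0,\varepsilon_1)$, small in terms of $C_0$.

**The limiting frequency distribution.** For $\phi\in C_c^\infty$, the derivative of $\langle\phi(D)u,u\rangle$ is integrable in time, by (5.10). So, with the unitary Fourier transform, the measures $|\hat u(t)|^2d\xi$ converge vaguely as $t\to\infty$ to a finite measure $\mu$. Choose $r>0$ with $\mu\{0<|\xi|\le16r\}<\varepsilon^2$. Then for every $\eta>0$,
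$$\|1_{\eta\le|D|\le16r}\,u(t)\|_2\le\varepsilon\quad\text{for all large }t.\tag{5.13}$$
By Lemma 6, both $u_{\le r}-u_{\le r/4}$ and $u_{\le4r}-u_{\le r}$ lie in $L^4L^\infty$.

**Isolating the low frequencies.** Put $v=u_{\le r}$ and $y=u-v$. Then $\mathcal Lv=F(v)+e$, where
$$e=[\chi(D/r),V(u)]u+\big(V(u)-V(v)\big)v.$$
The commutator term is in $L^1L^2$ by (5.10). The other term is $O(|v|^4|y|+|y|^4|v|)$, and so is bounded by a constant times
$$|u_{\le r/4}|^4|y|+|u-u_{\le4r}|^4|v|+|u_{\le r}-u_{\le r/4}|^4|y|+|u_{\le4r}-u_{\le r}|^4|v|.$$
The first two terms involve separated frequencies, so they are in $L^1L^2$ by (5.2), (5.6), (5.7) and (5.10). The last two are in $L^1L^2$ by the $L^4L^\infty$ bounds just proved. Hence $\|e\|_{L^1([t_0,\infty);L^2)}\le\varepsilon$ for some $t_0$.

**Conclusion.** Let $0<N\le1$. By (5.13), Proposition 7 applies to $v$ on $[t_0,t_1]$ for all large $t_1$. So $\|1_{|D|>N}\,v(t)\|_2\le C\varepsilon$ for all $t\ge t_0$. Since $t_0$ and $C$ do not depend on $N$, letting $N\to0$ gives $\|v(t)\|_2\le C\varepsilon$ for all $t\ge t_0$.

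On any compact subinterval of $[t_0,\infty)$, (5.5) now gives
$$\|v\|_{L^4L^\infty}^4\le C(C_0)\,\varepsilon^4\big(1+\|v\|_{L^4L^\infty}^4\big).$$
As $\varepsilon$ is small, $v\in L^4([0,\infty);L^\infty)$. This proves (5.1) and completes the proof of Theorem 1. ∎
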